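# A short proof of Khatami's formula for the smallest part of the generic commuting Jordan type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q(P)$ be the Jordan type of a generic nilpotent matrix commuting with a nilpotent matrix of Jordan type $P$, over an infinite field. Khatami proved that $Q(P)$ and two partitions $\lambda(P)$, $\lambda_U(P)$ attached to a poset have the same smallest part, given by an explicit formula. We give a short, self-contained proof, valid in every characteristic. One averaging argument and one determinant expansion show that the three partitions coincide. The smallest part is then found by counting dominoes.

## 1. Introduction

### 1.1 Definitions

Let $K$ be an infinite field. Let $P$ be a partition of $n\ge1$ with $n_p$ parts equal to $p$, and let $B$ be a nilpotent matrix over $K$ of Jordan type $P$.

**The partition $Q(P)$.** The nilpotent matrices commuting with $B$ form an irreducible variety $\mathcal N_B$ [1], and $Q(P)$ is the Jordan type of its generic element. By semicontinuity of rank, $Q(P)$ dominates the Jordan type of every element of $\mathcal N_B$. Write $q_k$ for the sum of the $k$ largest parts of $Q(P)$.

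**The partition $\lambda(P)$.** A *cell* is a pair $v=(x,y)$ of nonnegative integers. Its *level* is $\ell(v)=x+y+1$, so there are $p$ cells on level $p$. Order the cells by
$$(x,y)\preceq(x',y')\iff x\le x'\ \text{ and }\ y\ge y'.$$
The poset $\mathcal D_P$ is obtained by replacing each cell $v$ with a chain of $n_{\ell(v)}$ elements. It has $n$ elements. Let $c_k$ be the largest size of a union of $k$ chains in $\mathcal D_P$. Then $\lambda(P)$ has parts $c_k-c_{k-1}$.

This is the poset of [9] in different coordinates: the vertex $(u,p,j)$ there is the $j$-th element of the cell $(u-1,p-u)$. The relations in [9] move within a cell, or between occupied cells in the directions $(1,0)$, $(0,-1)$ and $(1,-1)$. They generate the order above, since one can first move to the required level and then along it.

**The partition $\lambda_U(P)$.** A *domino* is a set $\{a,a+1\}$ of positive integers. Let $\mathfrak A$ be a union of $k$ disjoint dominoes $\{a_i,a_i+1\}$, with $a_1<\dots<a_k$. Its $i$-th *strand* $S_i$ consists of

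- the cells on levels $a_i$ and $a_i+1$ with $\min(x,y)\ge i-1$, and
- the cells on higher levels with $\min(x,y)=i-1$.

The strands are disjoint chains. Here they are for $\mathfrak A=\{2,3\}\cup\{6,7\}$, drawn up to level 8 with $(0,0)$ at the bottom left.

```
1
1 2
1 2 .
1 2 2 .
1 . 2 2 .
1 . . 2 2 .
1 1 . . 2 2 2
. 1 1 1 1 1 1 1
```

The *$k$-$U$-chain* $U_{\mathfrak A}$ is the set of elements of $\mathcal D_P$ lying in the strands. Let $u_k$ be the largest size of a $k$-$U$-chain. Then $\lambda_U(P)$ has parts $u_k-u_{k-1}$.

The strands cover every level in $\mathfrak A$ completely. On a level $p\notin\mathfrak A$ they cover $2\beta(p)$ cells, where $\beta(p)$ is the number of dominoes below $p$. Hence
$$n-|U_{\mathfrak A}|=\operatorname{cost}(\mathfrak A):=\sum_{p\notin\mathfrak A}\bigl(p-2\beta(p)\bigr)\,n_p. \tag{1}$$

**The number $\mu(P)$.** A *spread* is a maximal set $R$ of consecutive integers all of which occur as parts of $P$. Put
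$$p_R=\min R,\qquad r_R=\lceil |R|/2\rceil,\qquad s_R=\sum_{R'\text{ below }R}r_{R'},\qquad r=\sum_R r_R .$$
Khatami's invariant, written as a single minimum, is
$$\mu(P)=\min_{R}\ \min_{0\le i\le j<r_R}\ \Bigl[(p_R-2s_R)\,n_{p_R+2i}+(p_R-2s_R+1)\,n_{p_R+2j+1}\Bigr]. \tag{2}$$

### 1.2 Results

**Theorem 1** (Khatami [9, Theorem 4.1]). *Over any infinite field, each of $Q(P)$, $\lambda(P)$ and $\lambda_U(P)$ has smallest part $\mu(P)$.*

We deduce this from a stronger statement.

**Theorem 2.** *For every $k\ge0$,*
$$q_k=c_k=u_k=n-\min_{\mathfrak A}\operatorname{cost}(\mathfrak A),$$
*where $\mathfrak A$ ranges over the unions of $k$ disjoint dominoes. In particular, $Q(P)=\lambda(P)=\lambda_U(P)$.*

### 1.3 Previous work and what is new

Basili [1] showed that $Q(P)$ has $r$ parts, and Oblak [11] found its largest part. Khatami's proof of Theorem 1 constructs $\mu(P)$ disjoint maximum antichains in $\mathcal D_P$, using four matching lemmas with many cases, an algorithm and an induction over spreads. It also relies on Basili's result, Greene's duality theorem [4], the Gansner–Saks inequality [3, 12], and the main theorem of Iarrobino and Khatami [5], which says that $Q(P)$ dominates $\lambda_U(P)$.

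Oblak conjectured a recursion for all of $Q(P)$, and Khatami [8] showed that it outputs $\lambda_U(P)$. Basili [2] proved the conjecture by an elimination argument. Her argument also shows that the generic type depends only on a pattern of zero entries, which by the Gansner–Saks theorem identifies it with $\lambda(P)$. Irving, Košir and Mastnak [6] gave a second proof of the conjecture, using the Burge correspondence and Shayman's description of invariant subspaces. To reach Theorem 1 from their description of $Q(P)$, one must still pass to $\lambda_U(P)$, treat $\lambda(P)$, and evaluate the last part. See [10] for a recent survey.

Thus the equalities in Theorem 2, which were posed as questions in [5], can be assembled from the literature. **What is new here is the proof.** We show directly that
$$u_k\le q_k\le c_k\le u_k .$$
Beyond the definition of $Q(P)$, we use only standard linear algebra, including the Smith normal form. We do not need antichain matchings, Greene's theorem, Oblak's recursion or the Burge correspondence. There are two main simplifications.

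1. The inequality $c_k\le u_k$ follows by bounding the size of any union of $k$ chains by an *average* of sizes of $U$-chains (Section 2).
2. The inequality $u_k\le q_k$ follows by writing down a *presentation* of a commuting pair instead of the matrices themselves. The relevant minor then has a term that cannot cancel (Section 4).

Several ideas are borrowed, although everything needed is proved below. Section 3 is the argument of Gansner and Saks. The strategy of proving $u_k\le q_k$ through a nonvanishing determinant attached to a $U$-chain comes from [5]. A close analogue of Proposition 3, for nonintersecting paths with height-dependent weights, was proved by Kamioka and Takagaki [7, Lemma 3] by local deformations, in their work on the ultradiscrete Toda equation.

Theorem 2 is trivial for $k=0$, so fix $k\ge1$ in Sections 2–4. Put $\varepsilon=(1,1)$.

## 2. Averaging: $c_k\le u_k$

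An *ideal* is a set $J$ of cells that is closed under increasing either coordinate. Let $h_J(b)$ be the number of its cells on level $b$, with $h_J(b)=0$ for $b\le0$. The *rim* $\partial J=J\setminus(J+\varepsilon)$ has $h_J(b)-h_J(b-2)$ cells on level $b$.

We use the following familiar fact:
$$\text{the density } h_J(b)/b \text{ is nondecreasing in } b\ge 1. \tag{3}$$
Indeed, suppose $J$ has $h>0$ cells on level $b$. Translate all of them by $(1,0)$, and also translate the one with smallest $x$ by $(0,1)$. This gives $h+1$ cells of $J$ on level $b+1$, and $(h+1)/(b+1)\ge h/b$ because $h\le b$.

For ideals $J_1\supseteq\dots\supseteq J_k$, let $\Phi$ count the elements of $\mathcal D_P$ in the shifted rims $\partial J_i+(i-1)\varepsilon$:
$$\Phi(J_1,\dots,J_k)=\sum_{i=1}^k\sum_{b\ge1}n_{b+2i-2}\,\bigl(h_{J_i}(b)-h_{J_i}(b-2)\bigr).$$
This finite sum is linear in the functions $h_{J_i}$.

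Let $H_b$ be the ideal of all cells of level at least $b$. If $1\le b_1\le\dots\le b_k$, then the numbers $a_i=b_i+2i-2$ define $k$ disjoint dominoes, and their strands are exactly the sets $\partial H_{b_i}+(i-1)\varepsilon$. Therefore
$$\Phi(H_{b_1},\dots,H_{b_k})\le u_k. \tag{4}$$

**Proposition 3.** $c_k\le u_k$.

*Proof.* Take $k$ chains covering $c_k$ elements of $\mathcal D_P$, and let $C$ be the set of cells they meet.

*Step 1: cover $C$ by rims.* Write $v\ll w$ if $w$ is strictly larger than $v$ in both coordinates. Such cells are incomparable under $\preceq$, so $C$ contains no sequence $v_1\ll\dots\ll v_{k+1}$. Let $I_i$ be the ideal generated by the last terms of all sequences $v_1\ll\dots\ll v_i$ in $C$. Then
$$C\subseteq I_1,\qquad I_{k+1}=\emptyset,\qquad C\cap(I_i+\varepsilon)\subseteq I_{i+1}\subseteq I_i+\varepsilon .$$
If $v\in C$ and $i$ is the largest index with $v\in I_i$, then $v\notin I_i+\varepsilon$, so $v\in\partial I_i$. The inclusions $I_{i+1}\subseteq I_i+\varepsilon$ let us write $I_i=J_i+(i-1)\varepsilon$ with ideals $J_1\supseteq\dots\supseteq J_k$. Hence
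$$c_k\le\Phi(J_1,\dots,J_k).$$
Add all cells of level greater than $n$ to every $J_i$. This does not change $\Phi$.

*Step 2: average.* For $\theta\in(0,1]$, let $b_i(\theta)$ be the least $b\ge1$ with $h_{J_i}(b)/b\ge\theta$. Since the $J_i$ are nested, $b_1(\theta)\le\dots\le b_k(\theta)$. By (3), the ideal $H_{b_i(\theta)}$ contains all $b$ cells of level $b$ if $\theta\le h_{J_i}(b)/b$, and none of them otherwise. Thus
$$\int_0^1 h_{H_{b_i(\theta)}}(b)\,d\theta=h_{J_i}(b).$$
By linearity and (4),
$$c_k\le\Phi(J_1,\dots,J_k)=\int_0^1\Phi\bigl(H_{b_1(\theta)},\dots,H_{b_k(\theta)}\bigr)\,d\theta\le u_k.\qquad\square$$

## 3. Minors and paths: $q_k\le c_k$

Let $D$ be a finite poset and $M$ a matrix over $K[t]$ with rows and columns indexed by $D$. Suppose that $M_{wv}=0$ unless $v\le w$, and that each diagonal entry is a nonzero scalar times a power of $t$. Then $\det M$ has this form too, so $t$ acts nilpotently on the finite-dimensional space $\operatorname{coker}M$. Let $\nu_1\ge\nu_2\ge\cdots$ be its Jordan type, padded with zeros. Draw an arrow $v\to w$ whenever $v\ne w$ and $M_{wv}\neq0$.

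**Lemma 4.** *Let $k\le|D|$. For $k$-subsets $X,Y\subseteq D$, let $\Delta_{X,Y}$ be the minor of $M$ obtained by deleting the rows in $X$ and the columns in $Y$.*

(a) *The lowest exponent of $t$ occurring in any $\Delta_{X,Y}$ is $\nu_{k+1}+\nu_{k+2}+\cdots$.*

(b) *We have*
$$\Delta_{X,Y}=\sum_\Gamma\ \pm\prod_{(v\to w)\text{ in }\Gamma}M_{wv}\prod_{v\text{ not on }\Gamma}M_{vv},$$
*where $\Gamma$ ranges over the families of $k$ vertex-disjoint directed paths starting in $X$ and ending in $Y$. One-vertex paths are allowed.*

*Proof.* (a) The Smith normal form of $M$ has diagonal entries $t^{\nu_1},\dots,t^{\nu_{|D|}}$. So the greatest common divisor of the minors of size $|D|-k$ is $t^{\nu_{k+1}+\nu_{k+2}+\cdots}$.

(b) The nonzero terms in the Leibniz expansion correspond to the bijections $\sigma:D\setminus Y\to D\setminus X$ with all $M_{\sigma(v),v}\ne0$. Iterating $\sigma$ from each element of $X$ until it reaches $Y$ gives a family $\Gamma$. The remaining elements are permuted by $\sigma$, and since $\sigma(v)\ge v$, they are fixed. Conversely, each $\Gamma$ determines one such $\sigma$. $\square$

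**Proposition 5.** $q_k\le c_k$.

*Proof.* We may assume $k\le n$. Choose a Jordan basis for $B$. For a cell $v=(x,y)$, let $E_v$ be spanned by the vectors $B^xg$, where $g$ runs over the generators of the Jordan blocks of size $\ell(v)$. Then $K^n=\bigoplus_v E_v$, we have $\dim E_v=n_{\ell(v)}$, and
$$\operatorname{im}B^x\cap\ker B^{y+1}=\bigoplus_{w\succeq v}E_w .$$

Let $A\in\mathcal N_B$ have type $Q(P)$. It preserves these subspaces, so it is block triangular, and its diagonal blocks are nilpotent. Choose a basis of each $E_v$ that makes the corresponding diagonal block strictly triangular. This gives a basis of $K^n$, indexed by $\mathcal D_P$, in which $A$ sends each basis vector into the span of strictly larger ones.

Apply Lemma 4 to $M=tI-A$, whose cokernel is $K^n$ with $t$ acting as $A$. Directed paths are chains of $\mathcal D_P$, so each family $\Gamma$ misses at least $n-c_k$ elements. By (b), every $\Delta_{X,Y}$ is divisible by $t^{n-c_k}$. By (a), $n-q_k\ge n-c_k$. $\square$

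## 4. A commuting pair: $u_k\le q_k$

Fix a union $\mathfrak A$ of $k$ disjoint dominoes and an integer $N\ge\max(n,a_k+1)$. Let $T$ be the set of all cells of level at most $N$, including those on levels with $n_p=0$. In this section, paths lie in $T$ and use the arrows
$$(x,y)\to(x+1,y),\qquad (x,y)\to(x,y-1).$$
The truncated strands $S_i\cap T$ form a family $\Gamma_0$ of $k$ disjoint paths.

**Lemma 6.** *$\Gamma_0$ is the only family of $k$ disjoint paths that start and end on level $N$ and cover every cell whose level is in $\mathfrak A$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Consider such a family.

The *diagonal* $d$ consists of the cells with $x-y=d$. They have levels $|d|+1,|d|+3,\dots$. Each arrow goes from one diagonal to the next and changes the level by $\pm1$. So a path meets each diagonal at most once. Moreover, two disjoint paths cannot change their order by level: on a common diagonal their level difference is even and nonzero, and it changes by at most 2 per step.

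If $|d|\le a_1$, the diagonal $d$ has exactly $k$ cells with level in $\mathfrak A$, one for each domino. Each of the $k$ paths must therefore pass through one of them, and no other cell of this diagonal is used. In particular, no cell below level $a_1$ is used.

Since the paths keep their order, a single path $\gamma$ takes the lowest of these $k$ cells for every $|d|\le a_1$. Thus $\gamma$ runs through all of levels $a_1$ and $a_1+1$, from $(0,a_1)$ to $(a_1,0)$. Along a path, $x$ never decreases and $y$ never increases. So $\gamma$ has $x=0$ before $(0,a_1)$ and $y=0$ after $(a_1,0)$. Hence $\gamma=S_1\cap T$.

It follows that the other $k-1$ paths avoid both axes and cover all off-axis cells on the levels of the remaining dominoes. Translate them by $-\varepsilon$ and apply the induction hypothesis with $N-2$ and $a_2-2,\dots,a_k-2$. Translating back shows that they are $S_2\cap T,\dots,S_k\cap T$. $\square$

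**Proposition 7.** *$|U_{\mathfrak A}|\le q_k$. Hence $u_k\le q_k$.*

*Proof.* Let $F$ be the free $K[t]$-module with basis $e_v$ for $v\in T$, and put $e_v=0$ for $v\in\mathbb Z^2\setminus T$. Let $z_1,\dots,z_N\in K$ be nonzero scalars, to be chosen later. Define $K[t]$-linear endomorphisms $M$ and $L$ of $F$ by
$$Me_{x,y}=z_p\,t^{n_p}e_{x,y}+e_{x+1,y}+e_{x,y-1},\qquad Le_{x,y}=e_{x+1,y-1},$$
where $(x,y)\in T$ and $p=x+y+1$. They commute, because both $ML$ and $LM$ send $e_{x,y}$ to
$$z_p\,t^{n_p}e_{x+1,y-1}+e_{x+2,y-1}+e_{x+1,y-2}.$$
So $L$ and multiplication by $t$ induce commuting operators on $V=F/MF$. The matrix $M$ satisfies the hypotheses of Lemma 4 for the poset $(T,\preceq)$. In particular, $t$ is nilpotent on $V$.

*The operator $L$ has Jordan type $P$ on $V$.* The relation $Me_v=0$ in $V$ expresses $t^{n_{\ell(v)}}e_v$ in terms of the $e_w$ with $w\succ v$. By downward induction on $v$, the $n$ elements
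$$t^je_v\qquad(v\in T,\ \ 0\le j<n_{\ell(v)})$$
span $V$. They form a basis, since $\dim_K V=\deg\det M=\sum_p p\,n_p=n$. On this basis $L$ has the Jordan strings
$$t^je_{0,p-1}\mapsto t^je_{1,p-2}\mapsto\dots\mapsto t^je_{p-1,0}\mapsto0\qquad(0\le j<n_p),$$
so it has type $P$. The Jordan type $\nu$ of $t$ on $V$ therefore occurs in $\mathcal N_B$, and $\nu_1+\dots+\nu_k\le q_k$.

*A term that cannot cancel.* Let $X$ and $Y$ be the sets of first and last cells of the paths in $\Gamma_0$. Lemma 4(b) gives
$$\Delta_{X,Y}=\sum_\Gamma\pm\prod_{p=1}^N\bigl(z_p\,t^{n_p}\bigr)^{d_p(\Gamma)},$$
where $d_p(\Gamma)$ is the number of cells on level $p$ missed by $\Gamma$, and the signs do not depend on the $z_p$. The term of $\Gamma_0$ has degree $n-|U_{\mathfrak A}|$ in $t$.

Any family with the same exponents $d_p$ as $\Gamma_0$ covers all levels in $\mathfrak A$, so it equals $\Gamma_0$ by Lemma 6. Thus the coefficient of $t^{n-|U_{\mathfrak A}|}$ in $\Delta_{X,Y}$ is a polynomial $f(z_1,\dots,z_N)$ in which some monomial has coefficient $\pm1$. It is therefore nonzero in every characteristic. Since $K$ is infinite, we can choose nonzero $z_p$ with $f(z_1,\dots,z_N)\ne0$.

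Lemma 4(a) now gives $\nu_{k+1}+\nu_{k+2}+\dots\le n-|U_{\mathfrak A}|$. Hence $|U_{\mathfrak A}|\le\nu_1+\dots+\nu_k\le q_k$. $\square$

Propositions 3, 5 and 7, together with (1), prove Theorem 2.

## 5. The smallest part: proof of Theorem 1

Let $m_k$ be the least cost of $k$ disjoint dominoes. By Theorem 2, $m_k$ is the sum of all but the $k$ largest parts of $Q(P)=\lambda(P)=\lambda_U(P)$. It suffices to show that
$$m_r=0\qquad\text{and}\qquad m_{r-1}=\mu(P)>0,$$
for then this partition has exactly $r$ parts and the last is $\mu(P)$.

For a spread $R$, put $\widehat R=\{p_R,\dots,p_R+2r_R-1\}$. This is $R$, together with the next integer if $|R|$ is odd. The intervals $\widehat R$ are disjoint and have even lengths, so $r$ dominoes tile their union. Hence $m_r=0$. Disjointness also gives $p_R>2s_R$. Since $p_R+2i\in R$ for $0\le i<r_R$, it follows that $\mu(P)>0$.

**Proof that $m_{r-1}\le\mu(P)$.** Given $R$ and $0\le i\le j<r_R$, remove the two levels $p_R+2i$ and $p_R+2j+1$ from $\widehat R$. What remains of $\widehat R$ is three intervals of even length, possibly empty. Tile these, and all the other $\widehat{R'}$, using $r-1$ dominoes in total. There are $s_R+i$ dominoes below the first removed level and $s_R+j$ below the second. By (1), the cost equals the bracket in (2).

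**Proof that $m_{r-1}\ge\mu(P)$.** Take any $r-1$ disjoint dominoes. Each meets at most one spread, so some spread $R$ is met by fewer than $r_R$ of them. Choose the highest such $R$, and write $p=p_R$.

Set aside the dominoes lying wholly above $R$; from now on, "uncovered" refers to the remaining ones. By the choice of $R$, at most $s_R+r_R-1$ dominoes remain, and at most $r_R-1$ of them meet $\widehat R$. Each domino contains one integer of each parity.

- One of the $r_R$ levels $p+1,p+3,\dots,p+2r_R-1$ is therefore uncovered. Let $p+2j+1$ be the highest. The later levels in this list use $r_R-1-j$ dominoes, all above $p+2j+1$. So at most $s_R+j$ dominoes lie below $p+2j+1$, and at most $j$ of these meet $\widehat R$.
- Consequently, one of the $j+1$ levels $p,p+2,\dots,p+2j$ is uncovered. Let $p+2i$ be the highest. The later levels in this list use $j-i$ dominoes, all between $p+2i$ and $p+2j+1$. So at most $s_R+i$ dominoes lie below $p+2i$.

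A domino that was set aside can contain one of these two levels only if that level is in $\widehat R\setminus R$, and then its multiplicity in $P$ is zero. So by (1), the cost of the original $r-1$ dominoes is at least
$$(p-2s_R)\,n_{p+2i}+(p-2s_R+1)\,n_{p+2j+1}\ \ge\ \mu(P).$$
This proves Theorem 1. $\square$

**Example.** Let $P=(8^2,7,6,5^2,3,2^4)$, so $n=50$ and $r=3$. A best single domino is $\{2,3\}$, of cost $27$. A best pair is $\{2,3\}\cup\{7,8\}$, of cost $3\cdot2+4\cdot1=10=\mu(P)$. Thus $Q(P)=(50-27,\ 27-10,\ 10)=(23,17,10)$, in agreement with [9].
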